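\documentclass[11pt]{article}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}
\usepackage{algpseudocode}

\newcommand{\oram}{\widetilde{R}}
\newcommand{\query}{\textbf{Query} }

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\title{Restricted online Ramsey numbers of triangles versus cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two players, Builder and Painter, play on the edges of $K_N$.
Builder names edges one at a time, Painter declares each of them red or blue, and Builder wins as soon as there is a red $K_m$ or a blue $K_n$.
When $N$ is the Ramsey number $R(m,n)$, Builder can win by naming every edge, and it is difficult to do much better.
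Gonzalez, He and Zheng conjectured that for $m=3$ she can leave out a positive proportion of the edges.
We prove this conjecture: if $n$ is large and $N=R(3,n)$, then Builder wins within $0.94\binom N2$ turns.
We also show that, for every fixed $\rho>1$, she wins within $n^{3+1/\rho+o(1)}$ turns on a board with $\rho n^2/\log n$ vertices, and we prove a similar bound for every fixed $m$.
\end{abstract}

\section{Introduction}

The \emph{Ramsey number} $R(m,n)$ is the smallest $N$ for which every red--blue coloring of $E(K_N)$ contains a red $K_m$ or a blue $K_n$.
This paper concerns how much of a coloring must be inspected in order to find one of these cliques.

Fix $N\geq R(m,n)$ and consider the following game on $K_N$, which we call the \emph{board}.
On each turn, Builder \emph{queries} a pair of vertices and Painter, who may take the whole history of the game into account, colors it red or blue.
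Builder wins when the colored pairs contain a red $K_m$ or a blue $K_n$.
The \emph{restricted online Ramsey number} $\oram(m,n;N)$ is the number of queries that Builder needs under optimal play.
On an infinite board we obtain the online Ramsey number $\oram(m,n;\infty)$ of Beck~\cite{B93} and of Kurek and Ruci\'nski~\cite{KR05}.

Builder may ignore vertices, so $\oram(m,n;N)$ is non-increasing in $N$, and her task is hardest when $N=R(m,n)$.
Querying every pair gives
\begin{equation}\label{eqn:trivial}
    \oram(m,n;N)\leq\binom N2.
\end{equation}
Conlon, Fox, Grinshpun and He~\cite{CFGH} raised the problem of improving \eqref{eqn:trivial} on the smallest board.
The difficulty is that $R(m,n)$ is unknown.
A strategy which follows a proof of an upper bound on $R(m,n)$ needs as many vertices as that proof does, and the smallest board may have fewer.

In the diagonal case, Gonzalez, He and Zheng~\cite{GHZ} showed that Builder can save $\Omega(N\log N)$ queries when $N=R(n,n)$.
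They conjectured that far more can be saved when the red clique is a triangle: there should be an absolute constant $c>0$ such that
\begin{equation}\label{eqn:conj}
    \oram(3,n;N)\leq(1-c)\binom N2\qquad\text{for $N=R(3,n)$ and $n$ large.}
\end{equation}
For comparison, $\oram(3,n;\infty)=n^{3+o(1)}$ (see~\cite{CFGH}), whereas here $\binom N2=n^{4+o(1)}$.
\medskip

We will use two known results.
All logarithms are natural, and all asymptotic notation refers to $n\to\infty$.

\begin{theorem}[Shearer~\cite{S83}]\label{thm:shearer}
    There is a decreasing function $f$, with $f(d)\sim(\log d)/d$ as $d\to\infty$, such that every triangle-free graph $G$ with $k$ vertices and average degree at most $d$ has $\alpha(G)\geq kf(d)$.
\end{theorem}

\begin{theorem}[Kim~\cite{K95}; Shearer~\cite{S83}]\label{thm:r3n}
    There is a constant $\rho_0>0$ such that
    \[
        \bigl(\rho_0-o(1)\bigr)\frac{n^2}{\log n}\leq R(3,n)\leq\bigl(1+o(1)\bigr)\frac{n^2}{\log n}.
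    \]
\end{theorem}

Bohman and Keevash~\cite{BK21} and Fiz Pontiveros, Griffiths and Morris~\cite{FGM20} showed that one may take $\rho_0=1/4$.
This was raised to $1/3$ by Campos, Jenssen, Michelen and Sahasrabudhe~\cite{CJMS}, and then to $1/2$ by Hefty, Horn, King and Pfender~\cite{HHKP}.

Our main result proves the conjecture of Gonzalez, He and Zheng.

\begin{theorem}\label{thm:main}
    Let $N=R(3,n)$ and $\rho=N(\log n)/n^2$. Then
    \[
        \oram(3,n;N)\leq\Bigl(1-\frac{\rho}{3e}+o(1)\Bigr)\binom N2.
    \]
\end{theorem}

Thus \eqref{eqn:conj} holds for every $c<\rho_0/(3e)$.
Kim's bound already gives a positive constant, and $\rho_0=1/2$ gives $\oram(3,n;N)\leq0.94\binom N2$ for all large $n$.
We know of no earlier strategy which saves a positive proportion of the pairs on this board.
\medskip

Builder can do polynomially better if the board is enlarged by a constant factor.
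Recall that Ajtai, Koml\'os and Szemer\'edi~\cite{AKS80} proved that $R(m,n)=O\bigl(n^{m-1}/(\log n)^{m-2}\bigr)$ for fixed $m$.
The next theorem applies to boards of this order.

\begin{theorem}\label{thm:larger}
    Fix $m\geq3$ and $\rho>2$. If $N\geq n(\rho n/\log n)^{m-2}$, then
    \[
        \oram(m,n;N)\leq n^{m+1/\rho+o(1)}.
    \]
    For $m=3$, the same holds for every fixed $\rho>1$.
\end{theorem}

In particular, for every $\epsilon>0$ there is $\delta>0$ such that, for large $n$, Builder finds a red triangle or a blue $K_n$ on $N\geq(2+\epsilon)R(3,n)$ vertices with at most $N^{2-\delta}$ queries.
\medskip

We prove Theorem~\ref{thm:main} in Section~\ref{sec:smallest} and Theorem~\ref{thm:larger} in Section~\ref{sec:larger}.
Section~\ref{sec:remarks} discusses the limits of the argument and lists some open questions.

\section{The smallest board}\label{sec:smallest}

\paragraph{Closed pairs.}
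Two vertices with a common red neighbor need not be queried, since Painter loses at once unless she colors the pair blue.
This is the obvious source of savings, but it faces two obstacles.
Painter may reveal the common neighbor only after the pair has been queried, and she may make the red neighborhoods overlap so heavily that they cover few pairs.
The following definition accounts for the first obstacle.
The name is borrowed from the study of the triangle-free process~\cite{BK21,FGM20}.

\begin{defn}\label{defn:closed}
    Let $G$ be a graph on $[M]=\{1,\dots,M\}$.
    A pair of distinct vertices $x,y$ is \emph{closed} if $x$ and $y$ have a common neighbor $u$ with $u<x$ and $u<y$.
\end{defn}

For a vertex $v$, let $C(v)$ be the set of vertices which form a closed pair with $v$, and let $N^+(v)$ be the set of neighbors of $v$ which are larger than $v$.
Write $c(v)=|C(v)|$ and $d^+(v)=|N^+(v)|$.

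The next lemma deals with the second obstacle.
It shows that if there are few closed pairs, then large parts of several neighborhoods can be combined into one independent set.

\begin{lemma}\label{lem:key}
    If $G$ is a triangle-free graph on $[M]$ and $0<p<1$, then
    \[
        \alpha(G)\geq\sum_{v\in[M]}\bigl(1-(1-p)^{d^+(v)}\bigr)(1-p)^{c(v)+1}.
    \]
\end{lemma}

\begin{proof}
    Form $X\subseteq[M]$ by including each vertex independently with probability $p$, and set
    \[
        J=\bigl\{v\in[M]: X\cap N^+(v)\neq\varnothing\ \text{ and }\ X\cap\bigl(C(v)\cup\{v\}\bigr)=\varnothing\bigr\}.
    \]
    We claim that $J$ is independent.
    Suppose that $u,v\in J$ are adjacent, with $u<v$, and pick $x\in X\cap N^+(u)$.
    Since $v\notin X$, we have $x\neq v$.
    The vertex $u$ is a common neighbor of $x$ and $v$ and is smaller than both, so $x\in C(v)$.
    This contradicts $v\in J$.

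    As $G$ is triangle-free, no closed pair is an edge, so $N^+(v)$ is disjoint from $C(v)\cup\{v\}$.
    The two conditions for $v\in J$ are therefore independent events, and the sum in the statement is exactly $\mathbb E|J|$.
\end{proof}

To apply Lemma~\ref{lem:key}, we need many edges at the vertices for which $c(v)$ is small.
Shearer's theorem supplies them.

\begin{lemma}\label{lem:edges}
    Fix $\delta>0$.
    If $G$ is a triangle-free graph on $k\geq\delta n^2/\log n$ vertices and $\alpha(G)<n$, then
    \[
        |E(G)|\geq\bigl(1-o(1)\bigr)\frac{k^2\log n}{2n},
    \]
    where the error term depends only on $\delta$ and $n$.
\end{lemma}

\begin{proof}
    Fix $0<\epsilon<1$ and suppose that the average degree of $G$ is at most $d=(1-\epsilon)k(\log n)/n$.
    Since $d\geq(1-\epsilon)\delta n$, we have $\log d\geq(1-o(1))\log n$.
    Theorem~\ref{thm:shearer} gives $\alpha(G)\geq(1-o(1))n/(1-\epsilon)$, which is a contradiction for large $n$.
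\end{proof}

We can now show that a triangle-free graph which is within a constant factor of being extremal for $R(3,n)$ has quadratically many closed pairs, however its vertices are ordered.

\begin{lemma}\label{lem:count}
    Fix $\delta>0$.
    If $G$ is a triangle-free graph on $[M]$ with $M\geq\delta n^2/\log n$ and $\alpha(G)<n$, then the number of closed pairs in $G$ is at least
    \[
        \bigl(1-o(1)\bigr)\frac{M^3\log n}{6en^2}.
    \]
\end{lemma}

\begin{proof}
    Set $L=(\log n)/n^2$.
    Since $M<R(3,n)$, Theorem~\ref{thm:r3n} gives $\delta\leq LM\leq1+o(1)$.
    Neighborhoods in $G$ are independent, so every degree is less than $n$.

    List the vertices as $v_1,\dots,v_M$ so that the numbers $c_i=c(v_i)$ are non-decreasing, and write $d_i=d^+(v_i)$.
    Both $c$ and $d^+$ still refer to the original order on $[M]$.
    Every edge inside $\{v_1,\dots,v_j\}$ is counted by $d^+$ at its smaller end.
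    Hence, uniformly over $j\in[M]$,
    \begin{equation}\label{eqn:partial}
        \sum_{i=1}^j d_i\geq\frac{nLj^2}2-o(nM)=\sum_{i=1}^j\frac{nL(2i-1)}2-o(nM).
    \end{equation}
    Indeed, for any fixed $\eta>0$, Lemma~\ref{lem:edges} gives this for $j\geq\eta M$, while for $j<\eta M$ the main term is only $O(\eta^2nM)$.

    Define $S_k=\sum_{i=1}^k(2i-1)c_i$ and fix $0<\epsilon<1$.

    \begin{claim}\label{claim:Sk}
        Uniformly over $\epsilon M\leq k\leq M$, we have $S_k\geq\bigl(1-o(1)\bigr)Lk^4/(2e)$.
    \end{claim}
    \begin{proof}
        Set $p=2e/(Lk^2)$, so that $p=\Theta(1/M)$.
        Since $pd_i=O(n/M)=o(1)$ and $p^2c_i=O(1/M)$, we have, uniformly in $i$,
        \[
            1-(1-p)^{d_i}\geq\bigl(1-o(1)\bigr)pd_i
            \qquad\text{and}\qquad
            (1-p)^{c_i+1}\geq\bigl(1-o(1)\bigr)e^{-pc_i}.
        \]
        Keeping only the terms of $v_1,\dots,v_k$ in Lemma~\ref{lem:key}, we obtain
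        \begin{equation}\label{eqn:alpha}
            p\sum_{i=1}^k d_ie^{-pc_i}\leq\bigl(1+o(1)\bigr)n.
        \end{equation}

        The weights $e^{-pc_i}$ are non-increasing and lie in $[0,1]$.
        Therefore \eqref{eqn:partial} and summation by parts give
        \[
            \sum_{i=1}^k d_ie^{-pc_i}
            \geq\frac{nL}2\sum_{i=1}^k(2i-1)e^{-pc_i}-o(nM)
            \geq\frac{nLk^2}2\,e^{-pS_k/k^2}-o(nM).
        \]
        The second inequality is Jensen's inequality for the weights $(2i-1)/k^2$, which sum to $1$.
        Now multiply by $p$ and compare with \eqref{eqn:alpha}.
        As $pLk^2/2=e$ and $pM=O(1)$, we find that
        \[
            e^{1-pS_k/k^2}\leq1+o(1).
        \]
        Thus $S_k\geq(1-o(1))k^2/p$, which is the claimed bound.
    \end{proof}

    We have $c_i=(S_i-S_{i-1})/(2i-1)$, where $S_0=0$.
    A second summation by parts, followed by Claim~\ref{claim:Sk}, yields
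    \begin{align*}
        \sum_{i=1}^Mc_i
        &=\frac{S_M}{2M-1}+\sum_{k=1}^{M-1}\frac{2S_k}{4k^2-1}
        \geq\frac{S_M}{2M}+\sum_{\epsilon M\leq k<M}\frac{S_k}{2k^2}\\
        &\geq\bigl(1-o(1)\bigr)\frac{LM^3}{4e}\Bigl(1+\frac{1-\epsilon^3}3\Bigr).
    \end{align*}
    Since $\epsilon$ was arbitrary, $\sum_ic_i\geq(1-o(1))LM^3/(3e)$.
    This sum counts each closed pair twice, and the lemma follows.
\end{proof}

\paragraph{Builder's strategy.}
Builder goes through the pairs in a fixed order and postpones the closed ones.
At the end, she returns to only those postponed pairs which she needs for her clique.
In the procedure below, $G$ denotes the graph of pairs which have been colored red so far.
Builder stops early if she has already won.

\begin{algorithmic}[1]
\Procedure{SkipClosed}{$n,N$}
    \For{$y=1,\dots,N$}
        \For{$x=1,\dots,y-1$}
            \If{there is no $u<x$ with $ux,uy\in E(G)$}\label{algl:test}
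                \State \query the pair $xy$\label{algl:query}
            \EndIf
        \EndFor
        \If{$G$ has an independent set $I\subseteq[y]$ with $|I|=n$}\label{algl:check}
            \State \query all pairs inside $I$ which have not yet been queried\label{algl:finish}
            \State\Return
        \EndIf
    \EndFor
\EndProcedure
\end{algorithmic}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    We first check that the procedure wins the game.
    When the pair $xy$ is examined on Line~\ref{algl:test}, the pairs $ux$ and $uy$ have already been examined for every $u<x$.
    Hence, before Line~\ref{algl:finish} is reached, the skipped pairs are exactly the examined pairs which are closed in $G$.
    In particular, $G$ remains triangle-free, since in a triangle $u<x<y$ the pair $xy$ would have been skipped.
    As $N=R(3,n)$, the test on Line~\ref{algl:check} succeeds for some $y\leq N$.

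    At that moment, each pair inside $I$ either is blue or was skipped.
    If Painter colors a skipped pair red on Line~\ref{algl:finish}, she completes a red triangle.
    Otherwise, $I$ spans a blue $K_n$.

    It remains to count the queries.
    Suppose that the procedure ends during the iteration $y=M+1$.
    The test on Line~\ref{algl:check} failed for $y=M$, so at that time the red graph on $[M]$ was triangle-free and had no independent set of size $n$.
    Let $s$ be its number of closed pairs.
    Since $n^2=o(N^2)$ by Theorem~\ref{thm:r3n}, the total number of queries is at most
    \[
        \binom M2-s+M+\binom n2=\frac{M^2}2-s+o(N^2).
    \]

    If $M\leq N/2$, this is at most $\bigl(\frac14+o(1)\bigr)\binom N2$, which suffices because $\rho\leq1+o(1)$.
    Otherwise Lemma~\ref{lem:count} applies, by the lower bound in Theorem~\ref{thm:r3n}.
    Writing $M=\mu N$, we see that the number of queries is at most
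    \[
        \Bigl(\mu^2-\frac{\rho\mu^3}{3e}+o(1)\Bigr)\binom N2.
    \]
    As $\rho<2e$ for large $n$, the function $\mu^2-\rho\mu^3/(3e)$ is increasing on $[0,1]$.
    Its value at $\mu=1$ gives the theorem.
\end{proof}

\begin{remark}\label{rm:unknown}
    The strategy does not construct its independent set by following an upper-bound proof.
    That set exists by the definition of $R(3,n)$, and Theorems~\ref{thm:shearer} and~\ref{thm:r3n} enter only when the queries are counted.
    For this reason, the unknown constant in $R(3,n)$ affects the size of the saving but not whether Builder wins.
\end{remark}

\section{Larger boards}\label{sec:larger}

\paragraph{Builder's strategy.}
On a larger board, Builder selects a small set of vertices, one at a time, and queries every pair which meets it.
She makes her selections so that the red graph on this set is sparse and triangle-free.
If a large red neighborhood appears, she moves into it and looks for a smaller red clique, as in the induction of Ajtai, Koml\'os and Szemer\'edi~\cite{AKS80}.

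\begin{proof}[Proof of Theorem~\ref{thm:larger}]
    Set $N_1=1$ and $N_j=\lceil n(\rho n/\log n)^{j-2}\rceil$ for $j\geq2$.
    We show by induction on $m$ that, for large $n$, Builder wins on $N=N_m$ vertices with at most $n^{m+1/\rho+o(1)}$ queries.
    For $m=1$ there is nothing to do, and for $m=2$ she queries all $\binom n2$ pairs.

    Let $m\geq3$.
    Fix $\beta>1/\rho$, with $\beta<1$ if $m=3$ and $\beta<1/2$ if $m\geq4$, and set $a=\lceil n^{1+\beta}\rceil$.
    Builder grows a set $A$ from $\varnothing$ to size $a$.
    Call a vertex \emph{available} if it lies outside $A$ and is not a common red neighbor of the two ends of a red edge inside $A$.
    In each step, Builder adds to $A$ an available vertex with the fewest red neighbors in $A$, and queries all remaining pairs which contain it.
    This keeps the red graph on $A$ triangle-free, and it uses at most $aN=O(n^{m+\beta})$ queries in total.

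    She interrupts the process in either of two situations.
    \begin{itemize}
        \item Some vertex of $A$ has at least $N_{m-1}$ red neighbors.
        She then finds a red $K_{m-1}$ or a blue $K_n$ among them.
        \item The ends of some red edge inside $A$ have at least $N_{m-2}$ common red neighbors.
        She then finds a red $K_{m-2}$ or a blue $K_n$ among them.
    \end{itemize}
    In both situations she follows the strategy given by induction, reusing any colors that she already knows, and wins with $O(n^m)$ further queries.
    Suppose from now on that neither situation occurs.

    When $|A|=i$, at most $iN_{m-1}$ red edges leave $A$.
    So, if at least $N/2$ vertices were available at every earlier step, then $A$ spans at most $a^2N_{m-1}/N$ red edges.
    The number of unavailable vertices is then at most
    \[
        a+\frac{a^2N_{m-1}}{N}\,(N_{m-2}-1)=o(N).
    \]
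    Here the second term vanishes if $m=3$, and equals $n^{2\beta-1+o(1)}N$ if $m\geq4$.
    By induction on the steps, $(1-o(1))N$ vertices are available throughout.

    It follows that the vertex added when $|A|=i$ has at most $(1+o(1))iN_{m-1}/N$ red neighbors in $A$.
    The final red graph on $A$ therefore has average degree at most
    \[
        d=\bigl(1+o(1)\bigr)\frac{aN_{m-1}}N=\bigl(1+o(1)\bigr)\frac{a\log n}{\rho n}=n^{\beta+o(1)}.
    \]
    By Theorem~\ref{thm:shearer}, it has an independent set of size at least $af(d)=(\beta\rho+o(1))n$, which exceeds $n$ for large $n$.
    Every pair inside $A$ has been queried, so this set contains a blue $K_n$.

    In all cases Builder uses $O(n^{m+\beta})$ queries, and $\beta$ may be taken arbitrarily close to $1/\rho$.
\end{proof}

\section{Remarks}\label{sec:remarks}

Lemma~\ref{lem:count} is sharp up to an absolute constant factor.
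Fix $j\geq1$ and let $G$ be the disjoint union of $j$ triangle-free graphs, each having $R(3,\lfloor n/j\rfloor)-1$ vertices and independence number less than $\lfloor n/j\rfloor$.
Then $\alpha(G)<n$, and $G$ has $M\geq(\rho_0-o(1))n^2/(j\log n)$ vertices.
Every closed pair lies within one of the $j$ parts, so the number of closed pairs is at most
\[
    \frac{M^2}{2j}\leq\Bigl(\frac1{2\rho_0}+o(1)\Bigr)\frac{M^3\log n}{n^2}.
\]

We do not expect the constant in Theorem~\ref{thm:main} to be optimal.
The procedure ignores Painter's answers when it chooses the order of the pairs, and our argument does not decide whether a more adaptive Builder can skip almost all of them.

\begin{question}
    If $N=R(3,n)$, is $\oram(3,n;N)=o(N^2)$?
\end{question}

The proof of Lemma~\ref{lem:key} relies on the fact that a single common red neighbor forces a pair to be blue.
For larger red cliques this fails, and we do not obtain a saving of a positive proportion.

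\begin{question}
    Fix $m\geq4$. Is there $c_m>0$ such that $\oram(m,n;N)\leq(1-c_m)\binom N2$ for $N=R(m,n)$ and all large $n$?
\end{question}

Finally, as $\rho$ grows, the exponent in Theorem~\ref{thm:larger} for $m=3$ approaches $3$, the exponent of the unrestricted game.
We do not know whether Painter can exploit the smaller board to force a larger exponent.

\begin{question}
    Fix $\rho>1$. Is there $\gamma=\gamma(\rho)>0$ such that $\oram\bigl(3,n;\lceil\rho n^2/\log n\rceil\bigr)\geq n^{3+\gamma}$ for all large $n$?
\end{question}

\begin{thebibliography}{99}

\bibitem{AKS80}
M.~Ajtai, J.~Koml\'os and E.~Szemer\'edi.
\newblock A note on Ramsey numbers.
\newblock \emph{J. Combin. Theory Ser. A}, 29:354--360, 1980.

\bibitem{B93}
J.~Beck.
\newblock Achievement games and the probabilistic method.
\newblock In \emph{Combinatorics, Paul Erd\H{o}s is Eighty, Vol.~1}, Bolyai Soc. Math. Stud., pages 51--78, 1993.

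\bibitem{BK21}
T.~Bohman and P.~Keevash.
\newblock Dynamic concentration of the triangle-free process.
\newblock \emph{Random Structures Algorithms}, 58:221--293, 2021.

\bibitem{CJMS}
M.~Campos, M.~Jenssen, M.~Michelen and J.~Sahasrabudhe.
\newblock A new lower bound for the Ramsey numbers $R(3,k)$.
\newblock arXiv preprint, 2025.

\bibitem{CFGH}
D.~Conlon, J.~Fox, A.~Grinshpun and X.~He.
\newblock Online Ramsey numbers and the subgraph query problem.
\newblock In \emph{Building Bridges II}, Bolyai Soc. Math. Stud.~28, pages 159--194, 2019.

\bibitem{FGM20}
G.~Fiz~Pontiveros, S.~Griffiths and R.~Morris.
\newblock The triangle-free process and the Ramsey number $R(3,k)$.
\newblock \emph{Mem. Amer. Math. Soc.}, 263(1274), 2020.

\bibitem{GHZ}
D.~Gonzalez, X.~He and H.~Zheng.
\newblock An upper bound for the restricted online Ramsey number.
\newblock \emph{Discrete Math.}, 342, 2019.

\bibitem{HHKP}
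Z.~Hefty, P.~Horn, D.~King and F.~Pfender.
\newblock Improving $R(3,k)$ in just two bites.
\newblock arXiv preprint, 2025.

\bibitem{K95}
J.~H. Kim.
\newblock The Ramsey number $R(3,t)$ has order of magnitude $t^2/\log t$.
\newblock \emph{Random Structures Algorithms}, 7:173--207, 1995.

\bibitem{KR05}
A.~Kurek and A.~Ruci\'nski.
\newblock Two variants of the size Ramsey number.
\newblock \emph{Discuss. Math. Graph Theory}, 25:141--149, 2005.

\bibitem{S83}
J.~B. Shearer.
\newblock A note on the independence number of triangle-free graphs.
\newblock \emph{Discrete Math.}, 46:83--87, 1983.

\end{thebibliography}

\end{document}
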